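\documentclass[runningheads]{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\lm}{\mathbin{\lfloor\!\!\lfloor}}
\newcommand{\pc}{\mathbin{\|}}
\newcommand{\cm}{\mathbin{|}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\depth}{\mathit{depth}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\BM}{\mathrm{BCCSP}_{\lm}(A)}
\newcommand{\CM}{\mathrm{CCS}_{\lm}(A)}
\newcommand{\eq}[1]{\equiv_{\mathrm{#1}}}
\newcommand{\pre}[1]{\sqsubseteq_{\mathrm{#1}}}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}

\begin{document}

\title{On Finite Bases for Left Merge and Communication Merge:\\
Bisimulation versus the Rest of the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On Finite Bases for Left Merge and Communication Merge}
\institute{}
\maketitle

\begin{abstract}
We show that, among the standard equivalences of the linear time --
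branching time spectrum, only bisimilarity has a finite basis over CCS with
left merge and communication merge, whatever the alphabet. For pure
interleaving with left merge the same holds over every finite alphabet. Over
an infinite alphabet we determine which of the equivalences have a finite
basis.
\end{abstract}

\section{Introduction}

A process algebra describes concurrent systems by terms, and a behavioral
equivalence says which terms describe the same system. The linear time --
branching time spectrum \cite{Gla01} orders the most common such
equivalences, from bisimilarity down to trace equivalence. For each of them
one would like a \emph{finite basis}: finitely many sound equations from
which all sound equations follow, including those with variables. For the
sequential algebra BCCSP it is known where in the spectrum such bases exist
\cite{CFLN08}. Parallel composition has proved much harder; see the surveys
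\cite{AFIL05,AACIL21}.

For bisimilarity the situation is understood. Moller \cite{Mol90} showed
that parallel composition has no finite axiomatization on its own. The remedy
is to add the \emph{left merge} and \emph{communication merge} of Bergstra
and Klop \cite{BK84}. With these auxiliary operators there is a finite basis,
both for interleaving and for CCS communication \cite{Mol89,Gro90,AFIL09}.
For coarser equivalences, equations between \emph{closed} terms can be
axiomatized with these operators \cite{BKO88}, and over a finite alphabet
often without them \cite{ACILP22}. Equations between open terms were recently
studied by Versteeg, Castiglioni and Luttik \cite{VCL25}, for interleaving
without auxiliary operators. They proved that no equivalence between ready
simulation and completed traces has a finite basis, and that simulation and
trace equivalence have one exactly if the alphabet is infinite. So most of
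the spectrum shares the defect that Moller found for bisimilarity. Whether it
also shares the remedy has, to our knowledge, remained open. The negative
results do not decide this, since they need not survive an extension of the
signature, as bisimilarity shows.

In this paper we answer the question for all equivalences in
Tab.~\ref{tab:results}. With CCS communication, the remedy works for
bisimilarity alone. With pure interleaving the same is true over every finite
alphabet. Over an infinite alphabet, the left merge does give a finite basis
for ready simulation, failure traces, readies and failures, but not for
completed simulation, ready traces or completed traces.

\begin{table}[t]
\centering
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c}
 & \multicolumn{2}{c}{interleaving with $\lm$} & CCS with $\lm$ and $\cm$\\
 & $A$ finite & $A$ infinite & any $A$\\ \hline
bisimulation (known \cite{AFIL09}) & $+$ & $+$ & $+$\\
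2-nested simulation & $-$ & $-$ & $-$\\
possible futures, impossible futures & $-$ & $-$ & $-$\\
ready simulation & $-$ & $+$ & $-$\\
completed simulation & $-$ & $-$ & $-$\\
simulation & $-$ & $+$ & $-$\\
ready traces & $-$ & $-$ & $-$\\
failure traces, readies, failures & $-$ & $+$ & $-$\\
completed traces & $-$ & $-$ & $-$\\
traces & $-$ & $+$ & $-$\\ \hline
\end{tabular}
\medskip
\caption{Existence of a finite basis}\label{tab:results}
\end{table}

Our use of variables as labels follows the work of Chen, Fokkink and van Glabbeek
\cite{CFG09} on weak failures and impossible futures, which does not involve
parallel composition. They let variables occur next to actions in the traces
and acceptance sets of an open term. To tell the behavior of the term from
that of its variables, they \emph{chop} a substitution: its deep behavior is
replaced, and its shallow behavior is kept. We apply a similar operation, here
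called \emph{grafting}, to every step of a derivation. The main lemma says
that, on terms without initial concurrency, grafting commutes with
substitution into a small term. We then consider equations with two distant
occurrences of a variable, which are sound because reaching the second
occurrence reveals something about the first. Grafting erases the second
occurrence only. It would thus turn a derivation from small axioms into a
proof that an unsound equation is sound.

The positive results are applications of Groote's inverted substitutions
\cite{Gro90}, with the normal forms of \cite{Mol89,AFIL09}. Several of our
families of equations adapt families known for sequential processes
\cite{CFLN08,AFGI04,CFG09,BFN03}; we say which where they are introduced.

\section{Preliminaries}\label{sec:prel}

We treat two calculi together. Both have a nonempty \emph{alphabet} $A$, a
set $\Act$ of actions and a countably infinite set $V$ of variables. In
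$\BM$ we have $\Act=A$, and the terms are
\[ t ::= \nil \mid z \mid \alpha t \mid t+t \mid t\pc t \mid t\lm t
\qquad (z\in V,\ \alpha\in\Act). \]
In $\CM$ the alphabet carries an involution $a\mapsto\bar a$ without fixed
points, $\Act=A\cup\{\tau\}$, and there is one more operator, the
communication merge $t\cm t$. All semantics in this paper are concrete, so
$\tau$ is observable. Closed terms are called \emph{processes}. The
\emph{size} of a term is its number of occurrences of variables and prefixes.
Choice binds weakest, and the empty sum is $\nil$.

We give transitions to open terms, by letting a variable act as its own label.
The \emph{labels} $\xi,\eta$ are the actions, the variables and, in $\CM$,
the unordered \emph{pairs} $z\cm a$ and $z\cm z'$ with $z,z'\in V$ and
$a\in A$. In $\CM$ the commutative partial operation $\xi\cm\eta$ on labels
forms these pairs, sends $a,\bar a$ to $\tau$, and is undefined otherwise. In
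$\BM$ it is nowhere defined. The transition rules are
\begin{gather*}
z\mv{z}\nil \qquad \alpha t\mv{\alpha}t \qquad
\frac{t\mv{\xi}t'}{t+u\mv{\xi}t'\quad u+t\mv{\xi}t'}\\[1ex]
\frac{t\mv{\xi}t'}{t\pc u\mv{\xi}t'\pc u\quad u\pc t\mv{\xi}u\pc t'\quad
 t\lm u\mv{\xi}t'\pc u}\qquad
\frac{t\mv{\xi}t'\quad u\mv{\eta}u'\quad \xi\cm\eta\text{ defined}}
{t\pc u\mv{\xi\cm\eta}t'\pc u'\quad t\cm u\mv{\xi\cm\eta}t'\pc u'}
\end{gather*}
On processes these are the usual rules. A \emph{trace} of $t$ is the sequence
of labels of a path from $t$, and $\depth(t)$ is the greatest length of a
trace; it is at most the size of $t$. We write $\I(t)$ for the set of initial
labels of $t$, and call $t$ \emph{null} if $\I(t)=\emptyset$. Bisimilarity of
open terms with respect to these transitions is written $\sim$.

A label is also read as a term, where an action $\alpha$ stands for
$\alpha\nil$. We abbreviate $\xi\lm t$ to $\xi\cdot t$, and
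$\xi_1\cdot(\cdots(\xi_m\cdot t))$ to $\xi_1\cdots\xi_m\cdot t$. The only
transition of $\xi\cdot t$ has label $\xi$ and leads to a term bisimilar to
$t$.

\begin{definition}[The spectrum]\rm
Consider a path $p_0\mv{\alpha_1}\cdots\mv{\alpha_m}p_m$ of processes, and
let $\varphi=\alpha_1\cdots\alpha_m$.
\begin{itemize}
\item $\varphi$ is a trace (T) of $p_0$, and a \emph{completed trace} (CT) if
$p_m$ is null.
\item $(\varphi,B)$ is a \emph{ready pair} (R) if $B=\I(p_m)$, and a
\emph{failure pair} (F) if $B\cap\I(p_m)=\emptyset$.
\item $B_0\alpha_1B_1\cdots\alpha_mB_m$ is a \emph{ready trace} (RT) if all
$B_i=\I(p_i)$, and a \emph{failure trace} (FT) if all
$B_i\cap\I(p_i)=\emptyset$.
\item $(\varphi,B)$ is a \emph{possible future} (PF) if $B$ is the set of
traces of $p_m$, and an \emph{impossible future} (IF) if $B$ contains no
trace of $p_m$.
\end{itemize}
For each kind X, $p\eq{X}q$ means that $p$ and $q$ have the same observations
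of kind X. A \emph{simulation} is a relation $\mathcal R$ such that
$p\mathrel{\mathcal R}q$ and $p\mv{\alpha}p'$ imply $q\mv{\alpha}q'$ for some
$q'$ with $p'\mathrel{\mathcal R}q'$. The preorder $\pre{S}$ is the largest
simulation. The preorders $\pre{CS}$, $\pre{RS}$ and $\pre{2S}$ are the
largest simulations in which, respectively, related $p,q$ are both null or
both non-null, have $\I(p)=\I(q)$, and have $q\pre{S}p$. Their kernels are
$\eq{S}$, $\eq{CS}$, $\eq{RS}$ and $\eq{2S}$.
\end{definition}

All these equivalences contain bisimilarity and are contained in $\eq{T}$.
The equivalences RT, FT, R, F and CS lie between $\eq{RS}$ and $\eq{CT}$. PF
lies between $\eq{2S}$ and $\eq{IF}$, and ${\eq{IF}}\subseteq{\eq{CT}}$
\cite{Gla01}. The operators are in de Simone format. We use the standard facts
that the four simulation preorders are precongruences for them, and that T,
F, R, FT and RT are congruences; see \cite{Gla93,ACILP22}.

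For open terms, $t\equiv u$ means that $\sigma(t)\equiv\sigma(u)$ for all
closed substitutions $\sigma$; the equation $t\approx u$ is then
\emph{sound}. A set $E$ of equations \emph{derives} $t\approx u$, written
$E\vdash t\approx u$, if $t$ and $u$ are connected by a finite sequence of
\emph{steps}. A step replaces $\Gamma[\sigma(l)]$ by $\Gamma[\sigma(r)]$,
where $\Gamma$ is a context with one hole, $\sigma$ is a substitution, and
$l\approx r$ or $r\approx l$ is in $E$. A \emph{basis} for $\equiv$ is a set
of sound equations that derives all sound equations. If $A$ is infinite, a
finite basis may as usual contain schemes with metavariables for actions. In
every case a finite basis is \emph{bounded}, meaning that the sizes of its
terms have an upper bound. Our negative results exclude all bounded bases.

\begin{lemma}\label{lem:expand}
For all terms $t,u$ and substitutions $\sigma$:
\begin{enumerate}
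\item $\sigma(t)\sim\sum_{t\mv{\xi}t'}\sigma(\xi)\lm\sigma(t')$;
\item $t\sim u$ implies $\sigma(t)\sim\sigma(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Our transition system is that of closed terms over the set of all labels, with
a communication function for which $(\xi\cm\eta)\cm\zeta$ is never defined.
So the standard laws \cite{BK84,AFIL09} hold for $\sim$. It is a congruence,
and $\pc$ is associative and commutative with unit $\nil$. The operator $\lm$
distributes over finite sums in its first argument, and $\cm$ in both.
Moreover
\begin{gather*}
t\pc u\sim t\lm u+u\lm t+t\cm u \qquad t\lm\nil\sim t \qquad
\alpha t\sim\alpha\nil\lm t\\
(t\lm u)\lm s\sim t\lm(u\pc s)\qquad
(t\lm t')\cm(u\lm u')\sim(t\cm u)\lm(t'\pc u'),
\end{gather*}
where everything involving $\cm$ is omitted in $\BM$. Also,
$\sigma(\xi)\cm\sigma(\eta)$ is bisimilar to $\sigma(\xi\cm\eta)$ if the
label $\xi\cm\eta$ is defined, and is null otherwise. These laws give (1) by
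structural induction on $t$. Then (2) follows from (1) by induction on
$\depth(t)$. \qed
\end{proof}

In particular, $t\sim u$ implies $t\equiv u$ for every $\equiv$ that contains
bisimilarity. We mostly work up to $\sim$, and use the following reading of
Lem.~\ref{lem:expand}(1).

\begin{observation}\label{obs:trans}
The transitions of $\sigma(t)$ arise as follows. Choose $t\mv{\xi}t'$, and
choose transitions $\sigma(z_i)\mv{\eta_i}s_i$ for the $m\leq2$ occurrences
$z_1,\ldots,z_m$ of variables in $\xi$. If replacing each $z_i$ in $\xi$ by
$\eta_i$ gives a defined label, then $\sigma(t)$ has a transition with that
label to $s_1\pc\cdots\pc s_m\pc\sigma(t')$. Hence $\I(\sigma(t))$ depends
only on $t$ and the sets $\I(\sigma(z))$.
\end{observation}

Call a closed substitution $\rho$ \emph{flat} if $\depth(\rho(z))\leq1$ for
all $z$. Then the transitions of $\rho(t)$ are simply
$\rho(t)\mv{\alpha}\rho(t')$, for $t\mv{\xi}t'$ and
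$\alpha\in\I(\rho(\xi))$. Given finitely many terms, take a finite nonempty
$B\subseteq A$ that contains their actions from $A$ and, in $\CM$, is closed
under complement. The \emph{full} substitution maps every variable to
$\sum_{b\in B}b\nil$. It is flat, and it makes every label in the traces of
the given terms non-null.

\section{Finite Bases for Interleaving if $|A|=\infty$}\label{sec:pos}

\subsection{Axioms}

In this section the calculus is $\BM$. Let $\mathcal M$ consist of the axioms
A1-4, L1-5 and M in the upper part of Tab.~\ref{tab:axioms}, which are sound
for bisimilarity. From the lower part we form
\begin{gather*}
E_{\rm T}=\{{\rm T}\}\qquad E_{\rm S}=\{{\rm S}\}\qquad
E_{\rm RS}=\{{\rm RS}\}\\
E_{\rm FT}=\{{\rm FT},{\rm RS}\}\qquad E_{\rm R}=\{{\rm R}\}\qquad
E_{\rm F}=\{{\rm R},{\rm F}\}.
\end{gather*}

\begin{table}[t]
\centering
$\begin{array}{l@{\quad}l@{\qquad}l@{\quad}l}
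{\rm A1}&x+y\approx y+x &{\rm L1}&\nil\lm x\approx\nil\\
{\rm A2}&(x+y)+z\approx x+(y+z)&{\rm L2}&ax\lm y\approx a(x\pc y)\\
{\rm A3}&x+x\approx x&{\rm L3}&(x+y)\lm z\approx x\lm z+y\lm z\\
{\rm A4}&x+\nil\approx x&{\rm L4}&(x\lm y)\lm z\approx x\lm(y\pc z)\\
{\rm M}&x\pc y\approx x\lm y+y\lm x&{\rm L5}&x\lm\nil\approx x
\end{array}$

\medskip
$\begin{array}{l@{\quad}l}
{\rm T}& v\lm(x+y)\approx v\lm x+v\lm y\\
{\rm S}& v\lm(x+y)\approx v\lm(x+y)+v\lm x\\
{\rm RS}& v\lm(w\lm x+w\lm y+z)\approx v\lm(w\lm x+w\lm y+z)+v\lm(w\lm x+z)\\
{\rm FT}& v\lm x+v\lm y\approx v\lm x+v\lm y+v\lm(x+y)\\
{\rm R}& v\lm(w\lm x+z)+v\lm(w\lm y+z')\\
 &\qquad\approx v\lm(w\lm x+w\lm y+z)+v\lm(w\lm x+w\lm y+z')\\
{\rm F}& v\lm x+v\lm(y+z)\approx v\lm x+v\lm(x+y)+v\lm(y+z)
\end{array}$
\medskip
\caption{Axioms for interleaving; $v,w,x,y,z,z'$ are variables}
\label{tab:axioms}
\end{table}

\begin{theorem}\label{thm:pos}
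Let $|A|=\infty$ and ${\rm X}\in\{{\rm T,S,RS,FT,R,F}\}$. Then
$\mathcal M\cup E_{\rm X}$ is a basis for $\BM$ modulo $\eq{X}$.
\end{theorem}

Let $E^-_{\rm X}$ be obtained from $E_{\rm X}$ by replacing $v\lm\_$ and
$w\lm\_$ with the prefixes $a\_$ and $b\_$, for all $a,b\in A$. We rely on the
following known fact about BCCSP, the fragment without $\pc$ and $\lm$. The
axioms A1-4 and $E^-_{\rm X}$ are sound modulo $\eq{X}$, and they derive every
sound equation between closed BCCSP terms. See \cite{Gla01} for T, S, R and F,
and \cite{BFN03} for RS and FT.

\begin{lemma}\label{lem:sound}
$E_{\rm X}$ is sound modulo $\eq{X}$.
\end{lemma}

\begin{proof}
Regard the variables as processes. First replace only $v\lm\_$ by a prefix
$a\_$. For the axioms without $w$, the result is in $E^-_{\rm X}$. For RS and
R, write $w\sim\sum_k b_kw_k$. Then $w\lm x\sim\sum_k b_k(w_k\pc x)$, and
likewise for $w\lm y$. The prefix form of R, applied once for each $k$, now
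gives the required equivalence. The prefix form of RS shows that
$ap\eq{X}ap+ap'$ if $p'$ arises from $p$ by deleting one summand
$b_k(w_k\pc y)$ in the presence of $b_k(w_k\pc x)$. This relation between $p$
and $p'$ is transitive, so all those summands can be deleted.

Thus each axiom has the form $\sum_i v\lm p_i\approx\sum_j v\lm q_j$, where
$\sum_i ap_i\eq{X}\sum_j aq_j$ for every $a$. Write $v\sim\sum_m a_mv_m$. By
congruence,
\[ \sum_i v\lm p_i\sim\sum_m\Bigl(\sum_i a_mp_i\Bigr)\lm v_m
\eq{X}\sum_m\Bigl(\sum_j a_mq_j\Bigr)\lm v_m\sim\sum_j v\lm q_j .
\eqno\Box \]
\end{proof}

\subsection{Normal Forms and Completeness}

The \emph{normal form} of a term is defined by induction on its depth:
$N(t)=\sum_{t\mv{\xi}t'}\xi\cdot N(t')$.

\begin{lemma}\label{lem:nf}
$\mathcal M\vdash t\approx N(t)$.
\end{lemma}

\begin{proof}
By induction on depth it suffices to derive
$t\approx\sum_{t\mv{\xi}t'}\xi\cdot t'$. We use structural induction. For
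$\nil$ and sums use A1-4, and for a variable use L5. For a prefix use L2 and
$\nil\pc x\approx x$, which follows from M, L1, L5 and A1-4. For a left merge
use L1, L3 and L4. A parallel composition is reduced to two left merges by M,
which with A1 also makes $\pc$ commutative. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:pos}]
Soundness is Lem.~\ref{lem:sound}. Let $t\eq{X}u$. For the variables $z$ of
$t$ and $u$, choose distinct actions $a_z$ that occur in neither term, and let
$\rho(z)=a_z\nil$. Obtain the closed BCCSP term $t^\circ$ from $N(t)$ by
replacing each $z\cdot\_$ with the prefix $a_z\_$, and each $a\cdot\_$ with
$a\_$. Define $u^\circ$ in the same way. Then
$t^\circ\sim\rho(t)\eq{X}\rho(u)\sim u^\circ$. So $t^\circ\approx u^\circ$
has a derivation from A1-4 and $E^-_{\rm X}$ in which all terms are closed
BCCSP terms.

Decode these terms by the map $D$ that preserves $\nil$ and $+$, with
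$D(a_zp)=z\lm D(p)$, and $D(ap)=a\nil\lm D(p)$ for all other actions $a$. It
sends each step of the derivation to a step by A1-4 or $E_{\rm X}$. Since
$D(t^\circ)=N(t)$ and $D(u^\circ)=N(u)$, Lem.~\ref{lem:nf} completes the
proof. \qed
\end{proof}

\section{Nonexistence of Finite Bases}\label{sec:neg}

An equivalence that has a basis is a congruence. So in this section $\equiv$
denotes a congruence between bisimilarity and $\eq{T}$, and $E$ a set of
equations that are sound for $\equiv$ and whose terms have size at most $k$.
We first dispose of the context in a derivation step.

\begin{lemma}\label{lem:step}
Let $t$ and $t'$ differ by one step from $E$. Then $t\sim\sum_i t_i$ and
$t'\sim\sum_i t_i'$, where each pair $(t_i,t_i')$ is of one of two types:
\begin{enumerate}
\item[\rm(a)] a substitution instance of a sound equation whose sides have size
at most $k+2$;
\item[\rm(b)] $(\xi\cdot s,\xi\cdot s')$ for a label $\xi$ and terms
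$s\equiv s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=\Gamma[\sigma(l)]$ and $t'=\Gamma[\sigma(r)]$, and let $h$ be a fresh
variable. Apply Lem.~\ref{lem:expand}(1) to $\Gamma[h]$, with the substitutions
$h\mapsto\sigma(l)$ and $h\mapsto\sigma(r)$. This gives one pair of summands
for each transition $\Gamma[h]\mv{\xi}u$. If $h$ does not occur in $\xi$, the
pair has type (b), since $\equiv$ is a congruence. Suppose it does. As $h$
occurs once in $\Gamma[h]$, it does not occur in $u$, and $\xi$ is $h$ or
$h\cm\eta$ with $\eta\neq h$. So the pair is an instance of
$l\lm z\approx r\lm z$ or of $(l\cm z')\lm z\approx(r\cm z')\lm z$, with
$z,z'$ fresh. \qed
\end{proof}

\subsection{From Ready Simulation to Traces}\label{sec:main}

Fix $n\geq1$ and distinct variables $x,y_1,\ldots,y_n$. We define a label $g$,
the \emph{gate}, and a set $C$ of actions:
\[ g=x,\ \ C=A\ \text{ in }\BM;\qquad
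   g=x\cm a,\ \ C=\{\tau\}\ \text{ in }\CM, \]
where $a\in A$ is fixed. Every initial action of a closed instance of $g$ lies
in $C$. Let
\[ \pi=\pi_0\pi_1\cdots\pi_n=g\,y_1\cdots y_n . \]
If $C$ is finite, let $\theta$ be a word that lists each element of $C$ once,
and let $\theta_c$ be $\theta$ with $c$ deleted. Our witnesses are the
equations
\begin{align}
\pi\cdot g+\sum_{c\in C}\pi\cdot(g+c\nil)&\approx
  \sum_{c\in C}\pi\cdot(g+c\nil)\label{eq:rs}\\
\pi\cdot(\theta\cdot\nil)+\sum_{c\in C}\pi\cdot(g\pc\theta_c\cdot\nil)&\approx
  \sum_{c\in C}\pi\cdot(g\pc\theta_c\cdot\nil).\label{eq:s}
\end{align}
In $\BM$ with an arbitrary alphabet we also use, for one fixed $c\in A$,
\begin{equation}
\pi\cdot x+\pi\cdot(x+c\nil)\approx\pi\cdot(x+c\nil).\label{eq:cs}
\end{equation}
Equations (\ref{eq:rs}) and (\ref{eq:cs}) resemble those used for ready and
completed simulation over BCCSP in \cite{CFLN08}. There a separate summand
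covers the case that $x$ is null. Here the gate covers it, and this is what
lets the argument reach down to failures and completed traces.

\begin{lemma}\label{lem:families}
Equations {\rm(\ref{eq:rs})}, {\rm(\ref{eq:s})} and {\rm(\ref{eq:cs})} are
sound modulo $\eq{RS}$, $\eq{S}$ and $\eq{CS}$, respectively.
\end{lemma}

\begin{proof}
Let $\sigma$ be closed and $p=\sigma(g)$. If $p$ is null, so are all summands.
Otherwise $p\pre{CS}p+c\nil$ for every $c$. For $c\in\I(p)\subseteq C$ we
moreover have $p\pre{RS}p+c\nil$. For such $c$, and finite $C$, also
$\theta\cdot\nil\pre{S}p\pc\theta_c\cdot\nil$, since $\theta$ is a trace of
the latter process. By precongruence, in each equation the first summand on the
left is below a summand on the right. For each of these preorders,
$q\sqsubseteq q'$ implies that $q+q'$ is equivalent to $q'$. \qed
\end{proof}

\begin{definition}[Narrow term]\rm
A term is \emph{narrow} if each of its traces is a prefix of $\pi$ or has $\pi$
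as a prefix.
\end{definition}

Both sides of (\ref{eq:rs})--(\ref{eq:cs}) are narrow, and a summand of a
narrow term is narrow. By the next lemma, every term in a derivation of these
equations is narrow.

\begin{lemma}\label{lem:narrow}
If $u$ is narrow and $t\eq{T}u$, then $t$ is narrow.
\end{lemma}

\begin{proof}
Suppose $t$ has a trace $\pi_0\cdots\pi_{j-1}\xi$ with $0\leq j\leq n$ and
$\xi\neq\pi_j$. We find a closed substitution that separates $t$ from $u$. Let
$\rho$ be the full substitution for $t$, $u$ and $g$, and let $z$ be the
variable in $\pi_j$.

If $z$ does not occur in $\xi$, modify $\rho$ by $\rho(z)=\nil$. Then
$\rho(t)$ has a trace of length $j+1$, whereas $\depth(\rho(u))\leq j$. This
settles $\BM$. In $\CM$ three cases remain, in which $z$ occurs in $\xi$.
\begin{itemize}
\item $j\geq1$. Then $\xi$ is a pair, so $\rho(t)$ has a trace whose
$(j+1)$st action is $\tau$. In a trace of $\rho(u)$ that action comes from
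$\rho(y_j)$, and so lies in $A$.
\item $j=0$ and $\xi$ is $x$, or $x\cm c$ with $c\in A\setminus\{a\}$, or
$x\cm z'$ with $z'\in V\setminus\{x\}$. Map $x$ to $a\nil$, $\bar c\nil$ or
$a\nil$, respectively, and all other variables to $\bar a\nil$. This makes
$\xi$ non-null and $g$ null. So it makes $t$ non-null and $u$ null.
\item $j=0$ and $\xi=x\cm x$. Map $x$ to $aa\nil+\bar aa\nil$ and all other
variables to $\nil$. The instance of $t$ has the trace $\tau aa$. The instance
of $u$ has depth at most $2$, because $y_1$ is mapped to $\nil$. \qed
\end{itemize}
\end{proof}

We now define the counterpart of the chopping operation of \cite{CFG09}. It
cuts a path at its first label $y_n$, and replaces what follows.

\begin{definition}[Grafting]\rm
Let $f$ be a map on terms that preserves $\sim$. By induction on depth, put
\[ G_f(t)=\sum_{t\mv{\xi}t',\ \xi\neq y_n}\xi\cdot G_f(t')
 \ +\sum_{t\mv{y_n}t'}y_n\cdot f(t'). \]
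\end{definition}

The map $G_f$ preserves $\sim$ and commutes with sums. It also satisfies
$\I(G_f(t))=\I(t)$, so it sends null terms to null terms.

\begin{lemma}\label{lem:graft}
Let $\sigma(l)$ be narrow and $\depth(l)<n$. Define
$\sigma'(z)=G_f(\sigma(z))$ for all $z\in V$. Then
$G_f(\sigma(l))\sim\sigma'(l)$.
\end{lemma}

\begin{proof}
We prove the following by induction on $\depth(s)$; the lemma is the case $j=0$,
$s=l$.
\begin{quote}
If $\sigma(l)$ reaches a term bisimilar to $\sigma(s)$ by the trace
$\pi_0\cdots\pi_{j-1}$, and $j+\depth(s)<n$, then
$G_f(\sigma(s))\sim\sigma'(s)$.
\end{quote}
If $s$ is null, then both terms are null. Otherwise $j\leq n-2$. By
Obs.~\ref{obs:trans}, a transition of $\sigma(s)$ is given by $s\mv{\xi}s'$ and
transitions $\sigma(z_i)\mv{\eta_i}s_i$ for $1\leq i\leq m$. Its target is
\[ u=s_1\pc\cdots\pc s_m\pc\sigma(s'). \]
Its label is $\pi_j$, since $\sigma(l)$ is narrow. As $y_n$ does not occur in
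$\pi_j$, no $\eta_i$ equals $y_n$. The transitions of $\sigma'(z)$ correspond
to those of $\sigma(z)$, with the same labels. Hence the transitions of
$\sigma'(s)$ are given by the same choices. They have label $\pi_j$ and targets
\[ u'=G_f(s_1)\pc\cdots\pc G_f(s_m)\pc\sigma'(s'). \]
The transitions of $G_f(\sigma(s))$ have label $\pi_j$ and targets $G_f(u)$. So
it suffices to show that $G_f(u)\sim u'$.

At most one of the displayed components of $u$ is non-null. Indeed, a non-null
component has the initial label $\pi_{j+1}$. Two of them would give
$\sigma(l)$ the trace $\pi_0\cdots\pi_j\pi_{j+1}\pi_{j+1}$. This contradicts
narrowness, as $j+2\leq n$ and $\pi_{j+2}\neq\pi_{j+1}$. Two cases remain.
\begin{itemize}
\item $\sigma(s')$ is null. Then so is $\sigma'(s')$, by
Obs.~\ref{obs:trans}. If all $s_i$ are null, then $G_f(u)$ and $u'$ are null.
Otherwise both are bisimilar to $G_f(s_i)$, for the only non-null $s_i$.
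\item $\sigma(s')$ is non-null. Then all $s_i$ are null, so $u\sim\sigma(s')$
and $u'\sim\sigma'(s')$. Since $j+1+\depth(s')<n$, the induction hypothesis
gives $G_f(u)\sim u'$. \qed
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:graft}
Let $n>k+2$, and let $(t,t')$ be a pair of narrow terms of type {\rm(a)}. Then
$G_f(t)\equiv G_f(t')$ for every $f$.
\end{corollary}

\begin{proof}
Write $(t,t')=(\sigma(l),\sigma(r))$ with $l\equiv r$, both of depth less than
$n$. The substitution $\sigma'$ of Lem.~\ref{lem:graft} does not depend on $l$
or $r$. So $G_f(t)\sim\sigma'(l)\equiv\sigma'(r)\sim G_f(t')$. \qed
\end{proof}

For the rest of this subsection let $f(t)=t[\nil/x]$, which preserves $\sim$ by
Lem.~\ref{lem:expand}(2), and write $G$ for $G_f$. On a narrow term, $G$ keeps
the initial gate and replaces $x$ by $\nil$ after $\pi$.

\begin{lemma}\label{lem:inv}
Let $n>k+2$ and let $u$ be narrow. If $E\vdash t\approx u$, then
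$G(t)\equiv G(u)$.
\end{lemma}

\begin{proof}
By Lem.~\ref{lem:narrow}, all terms in the derivation are narrow. By
Lem.~\ref{lem:step}, and since $G$ commutes with sums, it suffices to consider
narrow pairs of types (a) and (b). Type (a) is Cor.~\ref{cor:graft}.

A narrow pair of type (b) is $(g\cdot s,g\cdot s')$ with $s\equiv s'$. Every
trace of $s$ is a prefix or an extension of $y_1\cdots y_n$, and $x$ does not
occur in these labels. Applying Lem.~\ref{lem:expand}(1) at each of the first $n$
levels gives $G(s)\sim s[\nil/x]$. The same holds for $s'$. Hence
\[ G(g\cdot s)\sim g\cdot(s[\nil/x])\equiv g\cdot(s'[\nil/x])\sim G(g\cdot s').
\eqno\Box \]
\end{proof}

\begin{theorem}\label{thm:main}
Consider $\CM$ with any alphabet, or $\BM$ with a finite alphabet. No
equivalence between $\eq{RS}$ and $\eq{CT}$, and no equivalence between
$\eq{S}$ and $\eq{T}$, has a bounded basis.
\end{theorem}

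\begin{proof}
In these calculi $C$ is finite. Suppose $E$ is a basis for $\equiv$ with size
bound $k$, and take $n>k+2$. Note that $g[\nil/x]$ is null.

Let ${\eq{RS}}\subseteq{\equiv}\subseteq{\eq{CT}}$. Then $E$ derives
(\ref{eq:rs}), by Lem.~\ref{lem:families}. So Lem.~\ref{lem:inv} gives
\[ \pi\cdot\nil+\sum_{c\in C}\pi\cdot c\nil\ \equiv\
 \sum_{c\in C}\pi\cdot c\nil. \]
Under the full substitution, only the left side has a completed trace of length
$n+1$. This is a contradiction.

Let ${\eq{S}}\subseteq{\equiv}\subseteq{\eq{T}}$. Then $E$ derives
(\ref{eq:s}), so
\[ \pi\cdot(\theta\cdot\nil)+\sum_{c\in C}\pi\cdot(\theta_c\cdot\nil)\ \equiv\
 \sum_{c\in C}\pi\cdot(\theta_c\cdot\nil). \]
Under the full substitution, only the left side has a trace of length
$n+1+|C|$. This is again a contradiction. \qed
\end{proof}

\begin{theorem}\label{thm:ct}
For any alphabet, no equivalence between $\eq{CS}$ and $\eq{CT}$ has a bounded
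basis over $\BM$.
\end{theorem}

\begin{proof}
A basis with size bound $k$ derives (\ref{eq:cs}) for $n>k+2$. By
Lem.~\ref{lem:inv}, $\pi\cdot\nil+\pi\cdot c\nil\equiv\pi\cdot c\nil$. As above,
this fails for completed traces. \qed
\end{proof}

\subsection{From 2-Nested Simulation to Impossible Futures}

Here the calculus and the alphabet are arbitrary. We keep $g$ and $\pi$, put
$\psi=y_1\cdots y_n$, and fix $c\in A$. We use an open version of the equations
of \cite{AFGI04,CFG09}:
\begin{equation}\label{eq:2s}
g\cdot(\psi\cdot c\nil)+g\cdot(\psi\cdot c\nil+\psi\cdot\nil)\approx
g\cdot(\psi\cdot c\nil+\psi\cdot\nil).
\end{equation}
This equation is sound modulo $\eq{2S}$. Under a closed substitution, let $p$
and $q$ be the instances of $\psi\cdot c\nil$ and $\psi\cdot\nil$. Then
$q\pre{S}p$, so $p\pre{2S}p+q$. By precongruence, the first summand on the left
is below the right side, and is therefore absorbed by it.

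Say that a term \emph{stops} if it reaches a null term by the trace $\psi$. Let
$P(t)$ mean that $t\mv{g}s$ for some $s$ that does not stop. Both sides of
(\ref{eq:2s}) are narrow, and only the left side satisfies $P$.

\begin{lemma}\label{lem:P}
Let ${\equiv}\subseteq{\eq{IF}}$ and $n>k+2$, and let $u$ be narrow. If
$E\vdash t\approx u$, then $P(t)$ holds exactly if $P(u)$ does.
\end{lemma}

\begin{proof}
The property $P$ is invariant under $\sim$, and holds for a sum exactly if it
holds for some summand. By Lemmas~\ref{lem:step} and~\ref{lem:narrow}, it
suffices to show that the two members of a narrow pair $(t_1,t_2)$ of type (a)
or (b) agree on $P$.
\begin{itemize}
\item Type (a). Let $b=\bar a$ in $\CM$, and let $b$ be any action in $\BM$.
Put $f(s)=b\nil$ if $s$ is null, and $f(s)=\nil$ otherwise. Let $\rho$ map every
variable to $b\nil$, and let $\alpha$ be the only initial action of $\rho(g)$.
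The $\alpha$-successors of $\rho(G_f(t_i))$ are the processes $\rho(G_f(s))$
with $t_i\mv{g}s$. Such a process has the trace $b^{n+1}$ exactly if $s$ stops.
So $P(t_i)$ holds exactly if $(\alpha,\{b^{n+1}\})$ is an impossible future of
$\rho(G_f(t_i))$. By Cor.~\ref{cor:graft}, $G_f(t_1)\eq{IF}G_f(t_2)$.
\item Type (b). Here $t_i=g\cdot s_i$ with $s_1\equiv s_2$, and hence
$s_1\eq{CT}s_2$. Let $\rho$ be the full substitution for $s_1$ and $s_2$. Then
$s_i$ stops exactly if $\rho(s_i)$ has a completed trace of length $n$. \qed
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:2s}
In both calculi and for any alphabet, no equivalence between $\eq{2S}$ and
$\eq{IF}$ has a bounded basis.
\end{theorem}

\begin{proof}
A basis with size bound $k$ would derive (\ref{eq:2s}) for $n>k+2$, contrary to
Lem.~\ref{lem:P}. \qed
\end{proof}

\subsection{Ready Traces if $|A|=\infty$}

One entry of Tab.~\ref{tab:results} remains. Let the calculus be $\BM$ with $A$
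infinite. Choose distinct actions $a$ and $b_i,c_i,d_i$ for $1\leq i\leq n$.
The two sides of
\begin{equation}\label{eq:rt}
a\sum_{i=1}^n(b_ic_i\nil+b_id_i\nil)\approx
a\sum_{i=1}^n b_ic_i\nil+a\sum_{i=1}^n b_id_i\nil
\end{equation}
have the same ready traces. This equation is adapted from \cite{BFN03}. The
continuations depend on $i$, so that they cannot be factored out by a left
merge. Call a process \emph{pure} if none of the $c_i$ occurs in its traces, or
none of the $d_i$ does. Let $Q(p)$ mean that all $a$-successors of $p$ are pure.
Only the right side of (\ref{eq:rt}) satisfies $Q$.

\begin{lemma}\label{lem:Q}
Let $\equiv$ be $\eq{RT}$ and $n>k+2$. Let $p$ and $p'$ be processes that are
equivalent to the sides of {\rm(\ref{eq:rt})} and differ by one step from $E$.
Then $Q(p)$ holds exactly if $Q(p')$ does.
\end{lemma}

\begin{proof}
The property $Q$ holds for a sum exactly if it holds for all summands. So we
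consider the pairs of Lem.~\ref{lem:step}, which are closed. Type (b) is clear,
since purity depends only on traces. Let $(\sigma(l),\sigma(r))$ be of type (a),
with $\sigma$ closed. By symmetry we may assume $Q(\sigma(r))$ and prove
$Q(\sigma(l))$. We use three facts.
\begin{enumerate}
\item The traces of $\sigma(l)$ are prefixes of the words $ab_ic_i$ and
$ab_id_i$. Each $a$-successor has all $b_i$ as initial actions, and no $ab_i$ is
a completed trace. This is because $\sigma(l)$ is a summand of $p$ or $p'$.
\item The open terms $l$ and $r$ have the same ready traces, with variables
counted as labels. To see this, map their variables to $a_z\nil$, for distinct
fresh actions $a_z$.
\item For any term $s$, the traces of $\sigma(s)$ are those of the processes
$\sigma(\varphi\cdot\nil)$, where $\varphi$ ranges over the traces of $s$. This
follows from Lem.~\ref{lem:expand}(1) by induction on depth.
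\end{enumerate}
An $a$-successor of $\sigma(l)$ has the form $q\pc\sigma(l_1)$, where
$l\mv{\xi}l_1$ and $\sigma(\xi)\mv{a}q$. By (1), one of its two components is
null, since no $ab_ib_j$ is a trace. Suppose $\sigma(l_1)$ is null. By (2),
$r\mv{\xi}r_1$ for some $r_1$. Then $q\pc\sigma(r_1)$ is an $a$-successor of
$\sigma(r)$ and so is pure. Hence $q$ is pure.

Now suppose $q$ is null. The term $l_1$ has at most $k+2<n$ initial labels. So
by (1) there is a transition $l_1\mv{\eta}l_2$ such that $\sigma(\eta)$ has two
distinct initial actions $b_i$ and $b_j$. The process $\sigma(l_2)$ is null,
because an initial action $e$ of it would make both $ab_ie$ and $ab_je$ traces.
As $ab_i$ is not a completed trace, $\sigma(\eta)$ itself has the trace $b_ic_i$
or $b_id_i$. By symmetry, assume it has $b_ic_i$.

Let $\varphi$ be any trace of $l_1$. By (2), $r\mv{\xi}r_1$ for some $r_1$ that
has the trace $\varphi$ and satisfies $\I(r_1)=\I(l_1)$. Up to $\sim$,
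$\sigma(r_1)$ is an $a$-successor of $\sigma(r)$, so it is pure. Since
$\eta\in\I(r_1)$, it has the trace $b_ic_i$. Hence no $d_m$ occurs in its traces,
and by (3) none occurs in the traces of $\sigma(\varphi\cdot\nil)$. As $\varphi$
was arbitrary, (3) shows that $\sigma(l_1)$ is pure. \qed
\end{proof}

\begin{theorem}\label{thm:rt}
If $|A|=\infty$, then $\eq{RT}$ has no bounded basis over $\BM$.
\end{theorem}

\begin{proof}
A basis with size bound $k$ would derive (\ref{eq:rt}) for $n>k+2$. After
substituting $\nil$ for all variables, the derivation consists of processes. By
Lem.~\ref{lem:Q}, the two sides would then agree on $Q$, which they do not. \qed
\end{proof}

Theorems~\ref{thm:pos}--\ref{thm:rt}, together with the bases for bisimilarity
in \cite{AFIL09}, give the classification.

\begin{theorem}
Let $\equiv$ be one of the equivalences in Tab.~\ref{tab:results}.
\begin{enumerate}
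\item Over $\CM$ with any alphabet, and over $\BM$ with a finite alphabet,
$\equiv$ has a finite basis if and only if it is bisimilarity.
\item Over $\BM$ with an infinite alphabet, $\equiv$ has a finite basis if and
only if it is bisimilarity or one of $\eq{RS}$, $\eq{FT}$, $\eq{R}$, $\eq{F}$,
$\eq{S}$ and $\eq{T}$.
\end{enumerate}
\end{theorem}

Thus, in the presence of communication, the two operators that give parallel
composition a finite basis in bisimulation semantics do so in none of the
coarser semantics considered here. Whether some other finite set of auxiliary
operators succeeds, for instance in failures semantics, is not settled by our
results.

\end{document}
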